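# Multifield Legendre transformations on the triangular lattice

Claude

*Autonomous unpublished manuscript*

## 1. Dual systems

Toda's duality between particles and springs [1] applies to a chain with any potential, and so says nothing about integrability. Adler and Shabat [2] observed that a lattice of relativistic Toda type has two dualities of this kind, the generalized Legendre transformations, and that its form survives them only in the integrable cases. Adler [3] carried this test over to the Euler equations

$$(T_m-1)f(x)+(T_n-1)g(y)+(T_mT_n-1)h(z)=0,\qquad f=a',\ g=b',\ h=c', \tag{1}$$

of the functionals $\sum_{m,n}(a(x)+b(y)+c(z))$. Here $T_m,T_n$ are the lattice shifts, subscripts are counted from the site $(m,n)$, and

$$x=q-q_{-1,0},\qquad y=q-q_{0,-1},\qquad z=q-q_{-1,-1}.$$

For scalar $q$ he found that, apart from linear and degenerate equations, nine equations (A)–(I) pass the test. Their place in the theory of quad-graph systems is now well understood, see [4] and the survey [5].

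For vector-valued $q$ the classification was left open in [3], and only examples seem to be known. A vector version of equation (A) is given in [3], and it is extended in [6] to all Jordan triple systems with invertible elements. The noncommutative cross-ratio equation [7] is a close relative. The role of Jordan structures in multifield integrable equations was discovered by Svinolupov [8], who started from a polynomial ansatz.

In this paper we solve the classification problem for any number of fields and with no ansatz for $a,b,c$, assuming that one of them, for instance the kinetic energy $a$, has a definite Hessian. Near a generic point, every integrable system (1) is then a direct sum of scalar equations, degenerate systems, and systems with

$$a=\mu\log|\det x|,\quad b=\nu\log|\det y|,\quad c=\lambda\log|\det z|,\qquad \lambda+\mu+\nu=0,$$

on simple Euclidean Jordan algebras. This is Theorem 2, which also gives a structure theorem for indefinite and complex systems with diagonalizable Hessians.

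Let $q$ take values in a space $V$ of dimension $d$ over $\mathbb K=\mathbb R$ or $\mathbb C$. Functions are smooth or holomorphic respectively, and all arguments are local, near a point $(x_0,y_0,z_0=x_0+y_0)$. The Hessians $f',g',h':V\to V^*$ are always assumed invertible. As in [3], let $T:(x,y)\mapsto(X,Y)$ be the map

$$X=g(y)+h(x+y),\qquad Y=-f(x)-h(x+y), \tag{2}$$

and define the Legendre transformations by

$$T_+:\ (X,Y_{-1,0})=T(x,y_{0,1}),\qquad T_-:\ (X_{0,-1},Y)=T(x_{1,0},y). \tag{3}$$

In both cases (1) says that $X,Y$ are the differences of a new field $Q\in V^*$. Its third difference is denoted by $Z$.

**Definition 1** (cf. [3]). *System (1) is integrable if $T$ is locally invertible and $T_\pm$ take (1) to a system of the same type.*

**Theorem 1.** *System (1) is integrable if and only if $T$ has an inverse of the form*

$$x=G(Y)+H(X+Y),\qquad y=-F(X)-H(X+Y). \tag{4}$$

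*The maps $F,G,H$ are then gradients with invertible derivatives, and the dual system is*

$$(T_m-1)F(X)+(T_n-1)G(Y)+(T_mT_n-1)H(Z)=0. \tag{5}$$

**Proof.** The equation for $Q$ is the image of the identity $(T_m-1)y_{0,1}=(T_n-1)x_{1,0}$. If (4) holds, substitution gives (5) for both transformations. By (2) the form $y\,dX-x\,dY$ is closed, so $F',G',H'$ are symmetric. Further,

$$dY=-f'dx-h'(dx+dy),\qquad d(X+Y)=g'dy-f'dx.$$

If $H'\zeta=0$, the variation $(dX,dY)=(\zeta,0)$ has $dx=0$, hence $dy=0$ and $\zeta=0$. For $F'$ and $G'$ the same argument applies to the variation $(\zeta,-\zeta)$.

Conversely, let $T_+$ take (1) to some system (5). Regard $\varphi=G(Y)+H(X+Y)$ and $\psi=-F(X)-H(X+Y)$ as functions of $(x,y)$. The pairs $(X_{1,1},Y_{0,1})$, $(X_{1,0},Y)$, $(X,Y_{-1,0})$ are independent. Denote their preimages under $T$ by $(x_i,y_i)$, $i=1,2,3$. The assumption means that

$$\varphi(x_1,y_1)+\psi(x_3,y_3)=(\varphi+\psi)(x_2,y_2)\quad\text{whenever}\quad x_1+y_3=x_2+y_2 .$$

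Hence $\varphi=\varphi(x)$, $\psi=\psi(y)$, and $\varphi'(x)=\psi'(y)$ is a constant operator. It is invertible because $H'$ is. Multiplying $F,G,H$ by its inverse and adding constants, we obtain (4). ∎

Condition (4) says that the ordinary Legendre transform of $a(x)+b(y)+c(x+y)$ is again a sum of three such terms. This is a classical star-triangle relation, as in [9, 10]. Here it is imposed on a single triple of functions, and no spectral parameter is assumed.

## 2. Characteristic lines

For $d=1$, condition (4) is one functional equation, solved in [3] by elimination. For $d>1$ we study instead how the eigenvalues of the Hessians move.

First we put (4) into a symmetric form. Take points $q_1,\dots,q_4\in V$. For each edge $e=ij$, $i<j$, of the tetrahedron set $\ell_{ij}(q)=q_j-q_i$, except that $\ell_{24}(q)=q_2-q_4$. Let

$$E=\sum_e a_e(\ell_e(q)),\qquad a_{12}=a,\quad a_{23}=b,\quad a_{13}=c,\quad a_{14}'=G^{-1},\quad a_{24}'=H^{-1},\quad a_{34}'=F^{-1}.$$

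Put $(X,Y)=T(\ell_{12},\ell_{23})$. By (4), the three equations $\ell_{14}=G(Y)$, $\ell_{24}=H(X+Y)$, $\ell_{34}=F(X)$ are equivalent. They define a manifold $M$, which is a graph over $q_1,q_2,q_3$. By (2), $M$ consists of critical points of $E$.

Write $B_e=a_e''$ and $C_e=a_e'''$. The Hessian of $E$ has invertible blocks $E_{ij}=-B_{ij}$ for $i\ne j$, and its kernel contains $TM$. So the kernel equals $TM$, the block $E_{44}$ is invertible, and $E_{ij}=E_{i4}E_{44}^{-1}E_{4j}$. With $A_i=-E_{44}^{-1}E_{4i}$ and $\langle u,v\rangle=-E_{44}(u,v)$ we get

$$B_{ij}(u,v)=\langle A_iA_ju,v\rangle,\qquad \sum A_i=0,\qquad TM=\Big\{\delta q:\ \sum A_i\,\delta q_i=0\Big\}.$$

Since the $B_{ij}$ are symmetric, the $A_i$ commute and are self-adjoint for each $B_e$.

We call the system *diagonalizable* if $(f')^{-1}g'$ and $(f')^{-1}h'$ are everywhere diagonalizable over $\mathbb K$. This is equivalent to the same property of the $A_i$. We call it *definite* if $\mathbb K=\mathbb R$ and one of $f',g',h'$ is definite. A definite system is diagonalizable.

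From now on the system is integrable and diagonalizable. Then $V=\bigoplus V_\alpha$, where $\alpha=(\alpha_1,\dots,\alpha_4)$ runs over the joint eigenvalues of the $A_i$. We have $\sum\alpha_i=0$, all $\alpha_i\neq0$, and $\alpha_4=-1$. The sum is orthogonal, and

$$B_e(u,v)=\alpha_e\langle u,v\rangle\quad(u\in V_\alpha,\ v\in V),\qquad \alpha_{ij}=\alpha_i\alpha_j. \tag{6}$$

Each $\alpha$ is a linear form on $W=\mathbb K^4/\mathbb K(1,1,1,1)$. Its kernel $\Pi_\alpha$ defines a line in the projective plane $\mathbb PW$. We call it a *characteristic line* and denote it by $\alpha$ too. The ratios of the six numbers $\alpha_e$ determine this line.

Modulo common shifts of the $q_i$, we have $TM=\bigoplus V_\gamma\otimes\Pi_\gamma$. The symbol $\partial$ denotes the derivative along a vector $w\otimes\xi$ with $w\in V_\gamma$, $\xi\in\Pi_\gamma$, and we call it a derivative *along $V_\gamma$*. Thus

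$$\partial B_e=\ell_e(\xi)\,C_e(w,\cdot,\cdot).$$

The sign $\equiv$ means equality up to a term independent of the edge $e$ or of the vertex $i$.

We need some plane geometry. Characteristic lines avoid the four base points $(1,0,0,0),\dots,(0,0,0,1)$. Consequently:

$$\textit{on }\Pi_\alpha,\textit{ the forms }\ell_e,\ \ell_{e'}\textit{ of two adjacent edges are linearly independent.} \tag{$*$}$$

The points $(1,1,0,0)$, $(1,0,1,0)$, $(0,1,1,0)$ are called *diagonal*, and so is any line through one of them.

A point $P$ with four distinct coordinates lies on a unique conic $K$ through the base points, and this conic is smooth. Apart from the base points, $K$ consists of the quadruples with the same cross-ratio as $P$. These are $P$ itself and the points $1/(P-t)$, $t\ne P_i$, where operations are componentwise.

Let $P_{ij}=P_i-P_j$ and $\pi_i=\prod_{j\ne i}P_{ij}$, so that $\sum_i P_i^k/\pi_i=0$ for $k=0,1,2$. The line joining $P$ to $P'=1/(P-t)$ is $\alpha_i\propto(P_i-t)/\pi_i$. The tangent to $K$ at $P$ is $\alpha_i\propto1/\pi_i$; it is spanned by $P$ and $P^2$, and for it we put $P'=P$. In both cases substitution gives

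$$\alpha_e\propto\frac{\mu_e}{\ell_e(P)\,\ell_e(P')}, \tag{7}$$

$$\mu_{12}=\mu_{34}=P_{12}P_{34},\qquad \mu_{13}=\mu_{24}=-P_{13}P_{24},\qquad \mu_{23}=\mu_{14}=P_{14}P_{23}.$$

The ratios of the $\mu_e$ depend only on $K$, and $\mu_{12}+\mu_{23}+\mu_{13}=0$. The same formulae for $\alpha_i$ show that

$$\textit{the variation }\ \delta\log\alpha_i\equiv P_i\ \textit{ is a nonzero rotation of the line }PP'\textit{ about }P'. \tag{8}$$

Finally, if $P$ varies and the tangent at $P$ to the conic through $P$ is stationary, then $P$ is stationary. Indeed, both $\delta P$ and $P\,\delta P$ must be combinations of $1,P,P^2$, while $1,P,P^2,P^3$ are independent.

We work near a *generic* point of $M$. This means that near this point the dimensions of the $V_\alpha$ are constant, and that each sum $\alpha_i+\alpha_j$ and each restriction of $C=(C_e)$ to $V_\alpha\times V_\beta\times V_\gamma$ vanishes either identically or nowhere. Generic points form an open dense set. Vectors of $V_\alpha$ are extended to local sections when they have to be differentiated.

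Let $\alpha\neq\beta$, $u\in V_\alpha$, $v\in V_\beta$, and $w\in V_\gamma$ with any $\gamma$. Differentiating $B_e(u,v)=0$ along $w\otimes\xi$ gives

$$C_e(u,v,w)\,\ell_e(\xi)=\alpha_e\rho(\xi)+\beta_e\sigma(\xi),\qquad \rho=-\langle u,\partial v\rangle,\quad \sigma=-\langle\partial u,v\rangle. \tag{9}$$

**Lemma 1.** *If $C(u,v,w)=0$, then $\rho=\sigma=0$. Otherwise $\rho\ne0$, $\sigma\ne0$, and one of two cases occurs.*

(i) *The forms $\rho,\sigma$ are independent. There are non-base points $P,R,R'$ on a smooth conic through the base points such that $\alpha=PR'$, $\beta=PR$, $\gamma=RR'$. Here $R=\alpha/\beta$ and $R'=\beta/\alpha$ are distinct, and*

$$C_e(u,v,w)\propto\frac{\mu_e}{\ell_e(P)\,\ell_e(R)\,\ell_e(R')}. \tag{10}$$

(ii) *The lines $\alpha,\beta,\gamma$ pass through one diagonal point. If it is $(1,1,0,0)$, then $C_e(u,v,w)=0$ for $e\neq12,34$, and $\rho,\sigma$ are multiples of $\ell_{12}$. The other diagonal points are analogous.*

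**Proof.** The vectors $(\alpha_e)$ and $(\beta_e)$ are independent, which gives the first claim.

Suppose $\rho,\sigma$ are independent, and let $R,R'$ be the dual basis of $\Pi_\gamma$. Writing $C_e$ for $C_e(u,v,w)$, we have

$$C_e\ell_e(R)=\alpha_e,\qquad C_e\ell_e(R')=\beta_e .$$

So each of $R,R'$ has distinct coordinates, and $R_{ij}=\omega_i\omega_jR'_{ij}$ with $\omega=\alpha/\beta$. Their cross-ratios are therefore equal. Thus they lie on one conic $K$, and $R\propto1/(R'-t)$ for some $t$. It follows that $\omega_i(R'_i-t)$ does not depend on $i$, that is, $R\propto\omega$ and $R'\propto1/\omega$ in $W$. In particular $\beta(R)=\alpha(R')=0$. Since $\alpha_e\ell_e(R')=\beta_e\ell_e(R)$, formula (7) shows that $\alpha$ and $\beta$ have the same second intersection $P$ with $K$. It also gives (10).

Suppose now that $(\rho,\sigma)=(k,k')\tau\ne0$ for one form $\tau$. By $(*)$, the numbers $k\alpha_e+k'\beta_e=\beta_e(k\omega_i\omega_j+k')$ vanish outside one pair of opposite edges, say $12,34$. Then $kk'\ne0$ and $\omega_1=\omega_2\neq\omega_3=\omega_4$. From $\sum\beta_i=\sum\omega_i\beta_i=0$ we get $\beta_1+\beta_2=\alpha_1+\alpha_2=0$. The numbers on the edges $12$ and $34$ are nonzero, so $\ell_{12}$ and $\ell_{34}$ are both proportional to $\tau$ on $\Pi_\gamma$. Hence $\gamma$ also contains $(1,1,0,0)$. ∎

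The intersection point of $\alpha$ and $\beta$ decides which case occurs. In case (i) the pair $\alpha,\beta$ determines $\gamma$ uniquely and smoothly, and we call $\gamma$ its *third line*.

**Lemma 2.** *There are linear forms $\theta^\alpha_e$ on $V$ such that*

$$C_e(u,v,w)=B_e(u,v)\,\theta_e^\alpha(w)\quad(u,v\in V_\alpha),\qquad \partial\log\alpha_e\equiv\theta^\alpha_e(w)\,\ell_e(\xi). \tag{11}$$

*The line $\alpha$ is stationary along $V_\gamma$ if and only if $\theta^\alpha$ vanishes on $V_\gamma$. If $\dim V_\alpha>1$, then $\theta^\alpha$ vanishes on $V_\alpha$. If $\alpha$ contains $(1,1,0,0)$, then $\theta_e^\alpha=0$ for $e\ne12,34$.*

**Proof.** Differentiating (6) along $w\otimes\xi$ gives

$$C_e(u,v,w)\ell_e(\xi)=\langle u,v\rangle\,\partial\alpha_e+\alpha_e\tau(\xi),$$

with $\tau$ independent of $e$. If $\langle u,v\rangle=0$, then $(*)$ forces $\tau=0$ and $C(u,v,w)=0$. So $C_e(\cdot,\cdot,w)$ is proportional to $\langle\cdot,\cdot\rangle$ on $V_\alpha$, and (11) follows. The criterion for stationarity follows from (11) and $(*)$.

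If $\dim V_\alpha>1$ and $w\in V_\alpha$ is non-isotropic, choose a non-isotropic $u\in V_\alpha$ orthogonal to $w$. Then $B_e(u,u)\theta_e^\alpha(w)=C_e(u,w,u)=0$.

In the last case $\alpha_{13}=-\alpha_{23}=-\alpha_{14}=\alpha_{24}$. The four corresponding forms $\theta_e^\alpha(w)\ell_e$ therefore coincide, and they vanish by $(*)$. ∎

For $\beta\neq\alpha$ we draw an arrow $\alpha\to\beta$ if $\alpha$ moves along $V_\beta$, that is, if $C(V_\alpha,V_\beta,V_\alpha)\neq0$. The arrow is *regular* if case (i) occurs. Then $\alpha$ is the third line of the pair $\alpha,\beta$. So $\alpha=PP'$ with $P\neq P'$, the line $\beta$ touches the conic at $P$, and by (7) and (10)

$$\theta^\alpha_e(w)=\kappa(w)/\ell_e(P)\qquad(w\in V_\beta), \tag{12}$$

where $\kappa$ is a nonzero linear form. From now on, a *chord* is a characteristic line from which a regular arrow starts, and a *tangent* is one at which a regular arrow ends.

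One more identity will be used repeatedly. If $C(u,v,w)=0$ identically, then differentiation along any $s\otimes\xi$ shows that, as a form in $\xi$,

$$C_e(\partial u,v,w)+C_e(u,\partial v,w)+C_e(u,v,\partial w)\quad\textit{is a multiple of }\ \ell_e(\xi). \tag{13}$$

**Lemma 3.** *Chords and tangents are neither constant nor diagonal.*

*No arrow starts from a tangent $\beta$, and $\dim V_\beta=1$. All chords $\alpha\to\beta$ meet $\beta$ at the same point, and $\theta^\beta=2\theta^\alpha$ on $V_\beta$.*

*Exactly two arrows start from a chord $\alpha$. They end at the tangents to one conic at its two points of intersection with $\alpha$. Moreover, $\theta^\alpha$ vanishes on $V_\alpha$.*

**Proof.** Let $\alpha\to\beta$ be regular, with $P,P'$ as above. Fix $u\in V_\alpha$ with $\langle u,u\rangle\ne0$. For $\xi=P^2$, formulae (11) and (12) give $\partial\log\alpha_i\equiv\kappa(w)P_i$. By (8), $\alpha$ rotates about $P'$ along $V_\beta$. A diagonal line can rotate only about its diagonal point. Hence $\alpha$ is not diagonal, and all arrows from $\alpha$ are regular.

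*Step 1. At most one of the lines to which $\alpha$ points contains a given diagonal point.*

The tangent at $P$ contains $(1,1,0,0)$ if and only if $\pi_1+\pi_2=0$, that is, $P_1+P_2=P_3+P_4$. This equation defines a diagonal line, which meets $\alpha$ in only one point.

*Step 2. If $\beta\to\gamma$, then $\gamma\ne\alpha$, $\alpha\to\gamma$, and $\beta\to\gamma$ is regular.*

The third line of $\alpha,\beta$ is $\alpha$ and not $\beta$, so $\gamma\neq\alpha$. Suppose there is no arrow $\alpha\to\gamma$. Choose $s\in V_\beta$ with $\kappa(s)\neq0$ and $w\in V_\gamma$ with $\theta^\beta(w)\ne0$. Apply (13) to $C(u,u,w)=0$ along $s\otimes\xi$. By Lemma 1 and uniqueness of the third line, $\partial u\in V_\alpha$ and $\partial w$ has no component in $V_\alpha$. Hence $\theta^\alpha_e(\partial w)$ is a multiple of $\ell_e(\xi)$.

A component of $\partial w$ in $V_\delta$, $\delta\ne\beta,\gamma$, can occur only if $\beta,\gamma,\delta$ share a diagonal point. In that case $\theta^\alpha$ vanishes on $V_\delta$ by Step 1. So only the component in $V_\beta$ contributes. For $v\in V_\beta$ we have $C_e(v,w,s)=B_e(v,s)\theta_e^\beta(w)$. By (9) and Lemma 1, this component equals $\tau(\xi)s$ with $\tau\ne0$. By (12), $\tau$ is then a multiple of every $\ell_e$, contrary to $(*)$.

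Thus $\alpha\to\gamma$. By Step 1, $\beta$ and $\gamma$ share no diagonal point, so $\beta\to\gamma$ is regular.

*Step 3. The claims about $\beta$ hold if no arrow starts from $\beta$.*

Take $w\in V_\beta$ with $\kappa(w)\neq0$ and differentiate along $u\otimes\xi$. Formula (9) reads

$$C_e(u,w,u)\,\ell_e=\alpha_e\rho+\beta_e\sigma,\qquad \rho=-\langle u,\partial w\rangle,\quad\sigma=-\langle\partial u,w\rangle,$$

and $\rho,\sigma$ are independent. By assumption $C(V_\beta,V_\beta,V_\delta)=0$ for $\delta\neq\beta$, and by Lemma 1, $\partial w\in V_\alpha\oplus V_\beta$. Therefore (13), applied to $C(w,w,u)=0$, says that

$$2\theta_e^\alpha(w)\,\alpha_e\rho+\theta^\beta_e(w)\,\beta_e\sigma$$

is a multiple of $\ell_e$. Comparing the two expressions gives

$$\theta_e^\beta(w)=2\theta^\alpha_e(w)=2\kappa(w)/\ell_e(P).$$

By Lemma 2, $\dim V_\beta=1$. By (8), $\beta$ rotates about $P$, so it is neither constant nor diagonal. The point $P$ is determined by $\theta^\beta$, so it is the same for all chords pointing to $\beta$.

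*Step 4. No arrow starts from $\beta$.*

Otherwise follow arrows from $\beta$ as long as possible. By Step 2 there are no cycles, and we reach a line $\gamma\ne\beta$ with no outgoing arrows and with regular arrows $\alpha\to\gamma$, $\beta\to\gamma$. By Step 3, both $\alpha$ and $\beta$ pass through the point of tangency of $\gamma$. This point is thus $P$, and $\gamma=\beta$, a contradiction.

*Step 5. The claims about $\alpha$.*

Let $\alpha\to\beta'$ with $\beta'\neq\beta$. Along $V_\beta$ the line $\beta'$ is stationary, and so is its point of tangency. This point lies on $\alpha$, which rotates about $P'$. Hence it is $P'$, and there is at most one such $\beta'$.

Along $V_\alpha$ the line $\beta$ and the point $P$ are stationary, so $\alpha$ can only rotate about $P$. By (8), with $P$ and $P'$ interchanged,

$$\theta^\alpha_{ij}(u)\,\ell_{ij}(\xi)=\tau(\xi)(P'_i+P'_j)+\tau'(\xi),\qquad\xi\in\Pi_\alpha,$$

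for some forms $\tau,\tau'$. With $n_e=\theta_e^\alpha(u)\ell_e(P')$ this becomes

$$n_e\,\ell_e(\xi)=\ell_e\big(\tau(\xi)P'^2+\tau'(\xi)P'\big).$$

By $(*)$, the three forms $\ell_e$ of a face of the tetrahedron satisfy only one linear relation on $\Pi_\alpha$. The right-hand sides satisfy the same relation, so all $n_e$ equal one number $n$. Then $n\xi$ lies on the tangent at $P'$ for every $\xi\in\Pi_\alpha$, which forces $n=0$. Non-isotropic vectors span $V_\alpha$, so $\theta^\alpha$ vanishes on $V_\alpha$.

Finally, apply (13) to $C(u,u,u)=0$ along $u\otimes\xi$. It shows that $\theta^\alpha_e(\partial u)$ is a multiple of $\ell_e(\xi)$. If $\alpha\to\beta$ were the only arrow from $\alpha$, then for each $e$ this expression would be a nonzero multiple of the form $\sigma$ of Step 3. This contradicts $(*)$. ∎

**Lemma 4.** *Let $\alpha,\beta,\gamma$ be distinct, and let $C(V_\alpha,V_\beta,V_\gamma)\neq0$ belong to case (i). Then either the three lines are chords whose arrows end at the tangents at the vertices of their triangle, or each of them is constant or diagonal. In a definite system the second alternative does not occur.*

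**Proof.** Each of the three lines is a smooth function of the other two. So whenever one of them moves, another one moves too.

Suppose $\alpha$ is neither constant nor diagonal. If it is not a chord, no arrow starts from it, so it moves along $V_\alpha$. Then, say, $\beta\to\alpha$, and the third line of $\alpha,\beta$ is $\beta\ne\gamma$, which is impossible. In particular, none of the three lines is a tangent.

Thus $\alpha$ is a chord $PP'$ of a conic $K$, with arrows to the tangents $\delta,\delta'$ at $P,P'$. Another of the lines, say $\beta$, moves along $V_\delta$. It is therefore a chord $PP''$ of $K$, and $\gamma=P'P''$ by Lemma 1. Along $V_{\delta'}$ the line $\alpha$ moves and $\beta$ does not. Hence $\gamma\to\delta'$, and we have the first alternative.

Now let the system be definite, and let $\alpha$ be constant or diagonal. Choose $u\in V_\alpha$, $v\in V_\beta$ with $C(u,v,\cdot)\ne0$. By (10), $C_e(u,v,\cdot)=t_e\langle w,\cdot\rangle$ with $0\neq w\in V_\gamma$ and all $t_e\ne0$. By Lemma 2, $\theta_e^\alpha=0$ for two adjacent edges. For these edges, (13) applied to $C(u,u,v)=0$ along $v\otimes\xi$ shows that $\langle w,\partial u\rangle$ is a multiple of $\ell_e(\xi)$. So $\langle w,\partial u\rangle=0$ by $(*)$. But $C_e(u,w,v)=t_e\langle w,w\rangle\neq0$ by definiteness, which contradicts Lemma 1. ∎

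## 3. Classification theorem

We consider systems up to linear changes of $q$, the shifts $q_{m,n}\to q_{m,n}-mx_0-ny_0$, and the addition of constants to $f,g,h$. A system is a *direct sum* if $V=V'\oplus V''$ and each of $a,b,c$ is a sum of a function on $V'$ and a function on $V''$. By Theorem 1, a direct sum is integrable if and only if its summands are.

Two families of integrable systems exist for $d>1$. We call a system *degenerate* if two of the Hessians $f',g',h'$ are constant and opposite; the third function is arbitrary. For $f=Ax$, $g=-Ay$, formula (4) holds with

$$F=A^{-1}X,\qquad G=-A^{-1}Y,\qquad H=-A^{-1}h(-A^{-1}Z),$$

and the other two cases are similar. As in the scalar case [3], such a system can be integrated once.

The second family is taken from [6]. Let $V$ be a unital Jordan algebra with a nondegenerate symmetric form satisfying $(uv,w)=(u,vw)$, which identifies $V^*$ with $V$. Put

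$$f=\mu x^{-1},\quad g=\nu y^{-1},\quad h=\lambda z^{-1},\qquad\lambda+\mu+\nu=0,\quad\lambda\mu\nu\ne0. \tag{14}$$

Here $T$ is a birational involution. Indeed, the complexified structure group reduces the check to $x=1$, and then the scalar computation applies in the associative algebra generated by $y$.

We return to a diagonalizable integrable system. Suppose its characteristic lines are divided into two classes such that $C(V_\alpha,V_\beta,\cdot)=0$ for $\alpha,\beta$ in different classes. By Lemma 1, the sum of the $V_\alpha$ over either class is a constant subspace. The two subspaces are orthogonal for all $B_e$, so the system is a direct sum.

By Lemmas 3 and 4, we can split off in this way each connected component of the graph of chords and tangents. Any other line $\alpha$ that is neither constant nor diagonal has no arrows at all, and by Lemma 4 it splits off alone. It moves along $V_\alpha$, so $\dim V_\alpha=1$ and the summand is a scalar equation. All remaining lines are constant or diagonal.

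To identify the components we use a theorem of Hildebrand [11, Section 3]. Let $\varphi''$ be nondegenerate, and let $\varphi'''$ be parallel for the Levi-Civita connection of the metric $\varphi''$. Then at each point $x_0$ the formula $\varphi''(uv,w)=-\frac12\varphi'''(u,v,w)$ defines a Jordan algebra, and for small $u$

$$\varphi(x_0+u)=\text{affine function}+\sum_{k\ge2}\frac{(-1)^k}{k}\,\varphi''(x_0)(u,u^{k-1}). \tag{15}$$

The holomorphic version follows by applying this to $\operatorname{Re}\varphi$.

**Lemma 5.** *A connected component of chords and tangents is equivalent to a system (14) on a simple Jordan algebra of rank at least 2. For a definite system this algebra is Euclidean.*

**Proof.** Let $V$ now be the space of this summand. By Lemma 3, all its tangents touch one conic $K$, at points $S_1,\dots,S_r$ with $r\ge2$. Denote the eigenspace of the tangent at $S_i$ by $V_{ii}$, and that of the chord $S_iS_j$ by $V_{ij}$, with $V_{ij}=0$ if this chord is absent. In this proof $i,j,k$ number the points $S_i$.

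The point $S_i$ moves only along $V_{ii}$. Since each of $S_1,S_2$ determines $K$, the conic is constant, and we take the $\mu_e$ constant. Fix an edge $o\in\{12,23,13\}$, with $B_o$ definite if the system is definite. Normalize $\ell_o(S_i)=1$ and put $x_{ei}=\ell_e(S_i)$. At each point of $M$, define a form and a commutative product on $V$ by

$$B_o(u,v)=\mu_o(u,v),\qquad C_o(u,v,w)=-2\mu_o(uv,w).$$

By Lemmas 3 and 4, $C$ can be nonzero only on triples $V_{ij}\times V_{jk}\times V_{ki}$, where indices may coincide. By (7), (10) and Lemma 3,

$$B_e(u,v)=\frac{\mu_e\,(u,v)}{x_{ei}x_{ej}}\ \text{ on }V_{ij},\qquad C_e(u,v,w)=\frac{-2\mu_e\,(uv,w)}{x_{ei}x_{ej}x_{ek}}\ \text{ on }V_{ij}\times V_{jk}\times V_{ki}. \tag{16}$$

Each $V_{ii}$ is spanned by an idempotent $p_i$. Let $L(s)$ denote multiplication by $s$. The relation $\theta^\beta=2\theta^\alpha$ shows that $L(p_i)=\frac12$ on $V_{ij}$ for $j\ne i$. Also $L(p_i)=1$ on $V_{ii}$, and $L(p_i)=0$ on the other summands. Hence $\sum p_i$ is a unit, denoted by $1$.

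The algebra is simple. Indeed, an ideal is invariant under all $L(p_i)$, so it is the sum of its intersections with the $V_{ij}$. For $u,v\in V_{ij}$, $i\ne j$, we have $(uv,p_i)=\frac12(u,v)$. So a nonzero ideal contains some $p_i$, and then by connectedness it contains everything.

It remains to prove the Jordan identity and to find $a_e$. For this we show that $C_e$ is parallel. Complexifying if necessary, choose $\sigma_{ei}=\sqrt{x_{ei}}$, and let $\Lambda_e$ act on $V_{ij}$ as $\sigma_{ei}\sigma_{ej}$. Put $N(u,v,w)=-2(uv,w)$. Then (16) becomes

$$B_e(\Lambda_eu,\Lambda_ev)=\mu_e(u,v),\qquad C_e(\Lambda_eu,\Lambda_ev,\Lambda_ew)=\mu_eN(u,v,w). \tag{17}$$

The Christoffel symbols of $B_e$ are $\frac12B_e^{-1}C_e$. Pull this connection back to $M$ and conjugate it by $\Lambda_e$. Along $s\otimes\xi$ the result is

$$\nabla^e=\Lambda_e^{-1}\circ\partial\circ\Lambda_e-\ell_e(\xi)\,L(\Lambda_e^{-1}s).$$

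By (17), $\mu_e\nabla^eN$ is $\ell_e(\xi)$ times the covariant derivative of $C_e$ in the direction $s$, transported by $\Lambda_e$. In particular,

$$\nabla^eN=0\quad\text{whenever}\quad\ell_e(\xi)=0, \tag{18}$$

and it suffices to prove that $\nabla^eN=0$ for all $\xi$.

Let $s=p_i$. Then $\partial x_{ej}=0$ for $j\neq i$, while (11) and (16) give $\partial\log x_{ei}=\ell_e(\xi)/x_{ei}+\tau(\xi)$ with $\tau$ independent of $e$. Since

$$\Lambda_e^{-1}\circ\partial\circ\Lambda_e=\partial+(\partial\log x_{ei})L(p_i),$$

the connection $\nabla^e=\partial+\tau(\xi)L(p_i)$ does not depend on $e$. By (18) and $(*)$ it annihilates $N$.

Let $s\in V_{ij}$ with $i\ne j$, and $\xi=\xi_iS_i+\xi_jS_j$. All $x_{ek}$ are now stationary. Write $L(s)=L^++L^-$, where $L^+$ collects the components $V_{jk}\to V_{ik}$ and $L^-$ the components $V_{ik}\to V_{jk}$. For $u\in V_{ik}$ and $v\in V_{jk}$, formulae (9) and (16) give

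$$x_{ej}\,(u,\partial v)+x_{ei}\,(\partial u,v)=2(uv,s)\,(\xi_ix_{ei}+\xi_jx_{ej})\qquad\text{for all }e.$$

Hence $\partial=\partial^0+2\xi_jL^++2\xi_iL^-$, where $\partial^0$ preserves the eigenspaces. With $t_e=\sigma_{ei}/\sigma_{ej}$ we obtain

$$\nabla^e=\partial^0+(\xi_jt_e^{-1}-\xi_it_e)(L^+-L^-).$$

Therefore

$$\nabla^eN=\xi_iN_1+\xi_jN_2+(\xi_jt_e^{-1}-\xi_it_e)N_3,$$

where the tensors $N_1,N_2,N_3$ depend on neither $e$ nor $\xi$. Taking $(\xi_i,\xi_j)=(1,-t_e^2)$ in (18) gives

$$N_1-2t_eN_3-t_e^2N_2=0.$$

By $(*)$, the three edges of a face give three distinct values of $t_e$. So $N_1=N_2=N_3=0$.

Thus each $C_e$ is parallel. By Hildebrand's theorem for $e=o$, our algebra is Jordan. If $B_o$ is definite, the algebra has a definite associative form, and so it is Euclidean.

Now freeze the algebra and the $\Lambda_e$ at one point $q^0\in M$. By (15) and (17), the gradient of the function $u\mapsto a_e(\ell_e(q^0)+\Lambda_eu)$ is $\mathrm{const}-\mu_e(1+u)^{-1}$. The self-adjoint operator $\Lambda_e$ is the quadratic representation of $\sum_i\sigma_{ei}p_i$, so $(\Lambda_ev)^{-1}=\Lambda_e^{-1}v^{-1}$ [12, Chapter II]. Consequently

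$$a_e'(x)=\mathrm{const}-\mu_e\big(x-\ell_e(q^0)+\Lambda_e1\big)^{-1}.$$

Since $\Lambda_e1=\ell_e\big(\sum p_i\otimes S_i\big)$, a single admissible shift of $q$ removes the constants in all three arguments. The relation $\mu_{12}+\mu_{23}+\mu_{13}=0$ then gives (14). ∎

**Lemma 6.** *A definite integrable system in which every characteristic line is constant or diagonal is a direct sum of degenerate systems and scalar linear equations.*

**Proof.** By Lemmas 3 and 4, case (i) does not occur. Lemmas 1 and 2 then give:

$$C_e(V_\alpha,\cdot,\cdot)=0\ \textit{ unless }\alpha\textit{ contains the diagonal point at which }\ell_e\textit{ vanishes.} \tag{19}$$

Let $O=(1,1,0,0)$. Let $U\subset V$ be the constant subspace of vectors $u$ for which $g'(y)u$ and $h'(z)u$ are constant and opposite near $y_0,z_0$. Below, $x$ is close to $x_0$.

Suppose $O$ is the only diagonal point on $\alpha$. By Lemma 1, $V_\alpha$ does not change when $y$ varies with $x$ fixed. It is annihilated by $g'+h'$, and by (19) also by $C_{23}$ and $C_{13}$. Hence $V_\alpha\subset U$.

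Next we show that $U$ is invariant under $(g')^{-1}f'$. A vector $u\in U$ has components $u_\alpha$ only for lines $\alpha$ through $O$, and it is annihilated by $C_{23}$ and $C_{13}$. Only one line joins $O$ to a given second diagonal point. So by (19) each of these two tensors annihilates all but at most one of the $u_\alpha$, and hence all of them. Therefore $u'=g'(y)^{-1}f'(x)u$, which is a combination of the $u_\alpha$, is annihilated by $C_{23}$, $C_{13}$ and $g'+h'$. The first of these facts shows that $u'$ does not depend on $y$. Then all three together show that $u'\in U$.

It follows that $f'U=g'U=h'U$ is a constant subspace of $V^*$. Its annihilator is orthogonal to $U$ for all three Hessians, and by definiteness it is complementary to $U$. So $U$ splits off as a degenerate system.

Do the same in the complement for the other two diagonal points. Each remaining line is either non-diagonal or joins two diagonal points, and in both cases it is constant. Thus all $\theta^\alpha$ vanish. No three distinct lines of this kind share a diagonal point, so $C=0$. The Hessians are then constant and simultaneously diagonalizable. ∎

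Combining the splitting above with Lemmas 5 and 6, we obtain the main result. The determinant formulae below use the fact that an associative form on a simple Euclidean Jordan algebra is a multiple of the trace form, for which $x^{-1}$ is the gradient of $\log|\det x|$ [12, Chapter III].

**Theorem 2.** *Let system (1) be integrable in the sense of Definition 1, with any number $d$ of fields. The following holds near each point of an open dense set of pairs $(x,y)$.*

(a) *If the system is real and one of $a'',b'',c''$ is definite, then it is equivalent to a direct sum of systems of three kinds:*

- *integrable scalar equations, which are classified in [3];*
- *degenerate systems;*
- *systems on simple Euclidean Jordan algebras of rank at least 2, with*
$$a=\mu\log|\det x|,\quad b=\nu\log|\det y|,\quad c=\lambda\log|\det z|,\qquad\lambda+\mu+\nu=0,\quad\lambda\mu\nu\neq0.$$

*Conversely, every such direct sum is integrable near a generic point.*

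(b) *If the system is real or complex, and $(a'')^{-1}b''$, $(a'')^{-1}c''$ are diagonalizable, then it is equivalent to a direct sum of integrable scalar equations, systems (14) on simple Jordan algebras, and at most one further system, in which every characteristic line is constant or diagonal.* ∎

The simple Euclidean Jordan algebras are known [12, Chapter V]. So the indecomposable definite integrable systems with $d>1$ that are not degenerate form the following list. Each entry has one essential parameter, $\mu:\nu$.

| $V$ | $\det x$ | $d$ |
|---|---|---|
| $\mathbb R^d$ | $x_1^2-x_2^2-\dots-x_d^2$ | $d\ge3$ |
| real symmetric $r\times r$ matrices, $r\geq3$ | determinant | $r(r+1)/2$ |
| complex Hermitian $r\times r$ matrices, $r\ge3$ | determinant | $r^2$ |
| quaternionic Hermitian $r\times r$ matrices, $r\ge3$ | Moore determinant | $r(2r-1)$ |
| octonionic Hermitian $3\times3$ matrices | cubic norm | $27$ |

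In particular, there is no such system with two fields. All entries are versions of equation (A) of [3].

If all three Hessians are positive definite, an integrable system always decouples into scalar equations. Indeed, a degenerate summand has two opposite Hessians. In a Jordan summand of rank $r$,

$$a''(x)(x,x)+b''(y)(y,y)+c''(z)(z,z)=-r(\mu+\nu+\lambda)=0.$$

## 4. Concluding remarks

Theorem 2 is a converse to the construction of [6]. The Jordan algebra is not part of the assumptions: it is recovered from the Legendre duality, with its Peirce spaces appearing as the eigenspaces of the Hessians.

The additional summand in part (b) cannot be omitted. Take a generic triangle $\alpha,\beta,\gamma$ inscribed in a conic through the base points, and let $t_e$ be the right-hand side of (10). On $\mathbb K^6$ put

$$a_e=\alpha_eu_1v_1+\beta_eu_2v_2+\gamma_eu_3v_3+t_eu_1u_2u_3 .$$

Regard the values of each coordinate at the four vertices as a vector of $W$. Then

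$$E=-\alpha(u_1)\alpha(v_1)-\beta(u_2)\beta(v_2)-\gamma(u_3)\gamma(v_3)+\sum_et_e\,\ell_e(u_1)\ell_e(u_2)\ell_e(u_3).$$

By (7), the last sum vanishes on $\Pi_\alpha\times\Pi_\beta\times\Pi_\gamma$. So the critical set of $E$ is given by six equations, which can be solved for $q_4$, and this implies (4). The cubic term couples only different eigenvalues, so the system is diagonalizable. It is nonlinear, although its characteristic lines are constant and not diagonal. We have not classified the indefinite summands with constant or diagonal lines.

Non-diagonalizable systems also remain outside the theorem. Examples are obtained by evaluating an analytic scalar solution on a commutative Frobenius algebra with nilpotent elements. It is natural to ask whether every complex integrable system that is not triangular is scalar, degenerate, or of the form (14).
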